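\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
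\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\title{The largest product-free subsets of $\Sp_6(q)$, via Schatten-norm regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for odd $q$, the largest product-free subset of the symplectic group $\Sp_6(q)$ has density $(1/4+o(1))/q$. We also show that every product-free set of density at least $q^{-1-\gamma}$, for an absolute $\gamma>0$, is almost contained in an explicit set attached to one Lagrangian subspace. The same asymptotic formula holds in the simple group $\PSp_6(q)$ when $q\equiv 1 \pmod 4$, while for $q\equiv 3\pmod 4$ the maximum is smaller by a power of $q$. This gives a Lie-type counterpart to work of Keevash, Lifshitz and Minzer on alternating groups. The main tool is a regularity lemma for the Weil representation, with error measured in the Schatten $3$-norm.
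\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a finite group $G$ is \emph{product-free} if it contains no $a,b,c$ with $ab=c$. Write $\beta(G)$ for the largest density $|A|/|G|$ of such a set. The problem of finding $\beta(G)$ for non-abelian groups goes back to Babai and S\'os \cite{BS}; see \cite{K2} for its history, and \cite{GR} for the abelian case. The two general bounds are the following.

\begin{knowntheorem}[Kedlaya \cite{K1}, Gowers \cite{Go}]\label{thm:known}
Let $m$ be the least index of a proper subgroup of $G$, and $d$ the least dimension of a nontrivial representation of $G$. Then $m^{-1/2}\ll \beta(G)\le d^{-1/3}$.
\end{knowntheorem}

For the alternating groups, Eberhard \cite{Eb} showed that the lower bound is correct up to logarithmic factors. Keevash, Lifshitz and Minzer \cite{KLM} then found the extremal sets, obtaining $\beta(A_n)\sim(2en)^{-1/2}$, and described all product-free sets within a small power of this density. We know of no published asymptotic formula for an infinite family of simple groups of Lie type.

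The argument for $A_n$ has three stages:
\begin{itemize}
\item[1.] Representations of large dimension are discarded from the count of products;
\item[2.] The remaining contribution is explained by events of the form $\pi(i)=j$;
\item[3.] A combinatorial argument optimizes within the structure thus found.
\end{itemize}
The second stage relies on the fact that the smallest representation of $A_n$ comes from a small permutation action. This fails for $\Sp_6(q)$ with $q$ odd, where $d\sim q^3/2$ but $m\sim q^5$. Here Theorem~\ref{thm:known} gives
\[
q^{-5/2}\ll \beta(\Sp_6(q))\le (2^{1/3}+o(1))\,q^{-1}.
\]
In this paper we solve the asymptotic problem and the structural problem for these groups.

\subsection{Results about $\Sp_6(q)$}

Throughout, $q$ is an odd prime power, $G:=\Sp_6(q)$, and $\gamma:=10^{-5}$ (a value we have not optimized).

\begin{theorem}[The largest product-free sets]\label{thm:main}
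One has
\[
\beta(\Sp_6(q))=\frac{1+O(q^{-\gamma})}{4q}.
\]
\end{theorem}

The lower bound is a short construction, and nearly all of our work goes into the matching upper bound. That bound rests on a structure theorem, which also covers sets with few products.

\begin{notation}
For a nonempty $A\subset G$, let
\[
t(A):=\frac{|G|}{|A|^3}\,\#\{(a,b,c)\in A^3: ab=c\},
\]
which is close to $1$ for a random set of the densities considered here. For a Lagrangian subspace $L$ of $\F_q^6$, let
\[
E_L:=\{g\in G:\dim(gL\cap L)=1\}.
\]
Lemma~\ref{lem:sign} attaches a sign $\pm1$ to each element of $E_L$. We write $\Sigma_L$ for the set of elements with sign $-1$; it has density $(1+O(1/q))/(2q)$ in $G$.
\end{notation}

\begin{theorem}[Structure of sets with few products]\label{thm:structure}
If $A\subset G$ has density at least $q^{-1-\gamma}$, then there is a Lagrangian $L$ such that
\[
|A\setminus\Sigma_L|\ll \left(t(A)+q^{-\gamma}\right)|A|.
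\]
\end{theorem}

\begin{remark}
We do not assume that $A$ is close to extremal: its density may be a power of $q$ below the maximum. The same feature appears in \cite[Theorem 1.2]{KLM}.
\end{remark}

Our proof follows the Schatten-norm regularity method of Pascadi \cite{Pa}. Its principle is that a bound on a Schatten norm $S^p$ with $p<k$ yields a structured approximation whose error is small in a higher Schatten norm, and that such an error does not affect counts of $k$-cycles. Products in $A$ are triangles in a Cayley digraph, so for us $k=3$. At density $1/q$, however, Gowers' argument only bounds the $S^3$ norm of that digraph, and this endpoint is excluded in \cite{Pa}.

We regain room by removing multiplicities. Only the two Weil representations $\omega$ affect $t(A)$, and the matrices
\[
T:=q\,\E_{g\in A}\,\omega(g)
\]
are bounded in $S^2$. We prove a regularity lemma for $T$ with error in $S^3$ (Theorem~\ref{thm:regularity}). In it, Lagrangian subspaces replace the parts of a partition, and the total mass of the coefficients replaces entropy. This mass is at most $1+o(1)$, which is only just enough to cancel the main term in $t(A)$. Cancellation therefore forces all the mass onto one Lagrangian. A transference step then reduces Theorem~\ref{thm:main} to Mantel's theorem in a dense quasirandom graph.

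\subsection{Corollaries}

In the simple quotient $\PSp_6(q)=G/\{\pm I\}$, even the order of magnitude depends on $q$ modulo $4$.

\begin{corollary}[The simple groups]\label{cor:simple}
If $q\equiv1\pmod 4$, then $\beta(\PSp_6(q))=(1+O(q^{-\gamma}))/(4q)$. If $q\equiv3\pmod4$, then $\beta(\PSp_6(q))\ll q^{-1-\gamma}$.
\end{corollary}

Sets with few products were studied by Kedlaya and Shao \cite{KS}. In $\Sp_6(q)$, the density needed to force many products is twice the density needed to force one.

\begin{corollary}[The supersaturation threshold]\label{cor:super}
There is an absolute $C>0$ such that for $Cq^{-\gamma}\le\eps\le1$, every $A\subset G$ of density at least $(1+\eps)/(2q)$ has $t(A)\gg\eps$. On the other hand, $t(\Sigma_L)\ll 1/q$.
\end{corollary}

\begin{remark}
Unlike \cite{KLM}, we do not find the exact maximum, and the true order of $\beta(\PSp_6(q))$ for $q\equiv3\pmod4$ remains open. Our results do not change the known bounds for the minimum of $\beta$ over all groups of a given size.
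\end{remark}

\section{Notation and preliminaries}

\subsection{Asymptotic notation and Schatten norms}

The constants implied by $O(\cdot)$ and $\ll$ are absolute, so we may assume that $q$ is large. We write $\F:=\F_q$, $\chi$ for its quadratic character, and $\psi$ for a nontrivial additive character. Inner products are linear in the first variable, and $uv^*$ is the operator $w\mapsto\langle w,v\rangle u$.

The Schatten norm $\|X\|_{S^p}$ is the $\ell^p$ norm of the singular values of $X$. We use the standard inequalities (see \cite[\S2.3]{Pa})
\begin{equation}\label{eq:schatten}
|\Tr(XYZ)|\le\|X\|_{S^3}\|Y\|_{S^3}\|Z\|_{S^3},
\qquad
\|X\|_{S^3}^3\le\|X\|_{S^\infty}\|X\|_{S^2}^2\le\|X\|_{S^2}^3.
\end{equation}
If $Q_1,\dots,Q_k$ are orthogonal projections with $\|Q_iQ_j\|_{S^\infty}\le q^{-1/2}$ for $i\ne j$, then
\begin{equation}\label{eq:almost}
\|Q_1+\dots+Q_k\|_{S^\infty}\le 1+kq^{-1/2},
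\end{equation}
since the left-hand side is the norm of the block matrix $(Q_iQ_j)_{i,j}$.

\subsection{Symplectic spaces and Weyl systems}

Let $W$ be a $2n$-dimensional space over $\F$ with a symplectic form $[\cdot,\cdot]$. A \emph{point} is a one-dimensional subspace, and a \emph{Lagrangian} is a totally isotropic subspace of dimension $n$. There are $\prod_{i=1}^n(q^i+1)$ Lagrangians. A uniformly random one, $\Gamma$, contains a given point, respectively two given distinct perpendicular points, with probability
\begin{equation}\label{eq:prob}
\pi_1=\frac1{q^n+1},\qquad \pi_2=\frac{1}{(q^n+1)(q^{n-1}+1)}.
\end{equation}
In particular, for any fixed Lagrangian $\Lambda$,
\begin{equation}\label{eq:meet}
\E_\Gamma|\Gamma\cap\Lambda|=1+(q^n-1)\pi_1\le2.
\end{equation}
We also recall that the point--hyperplane incidence matrix of $\F^k$ has norm $q^{(k-2)/2}$ on functions of mean zero.

A \emph{Weyl system} for $W$ is a Hilbert space of dimension $q^n$, with unitaries $(D_x)_{x\in W}$ such that
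\[
D_xD_y=\psi([x,y]/2)\,D_{x+y}.
\]
By the Stone--von Neumann theorem it is unique up to equivalence, and any finite-dimensional family of unitaries obeying this relation is a direct sum of copies of it. One model has $W=\F^n\times\F^n$ acting on functions $u:\F^n\to\C$ by
\begin{equation}\label{eq:model}
D_{(z,\xi)}u(y)=\psi(\xi\cdot y+\xi\cdot z/2)\,u(y+z).
\end{equation}
One has $\Tr D_x=q^n\one_{x=0}$, so the $D_x$ form an orthogonal basis of the space of operators. The operator $\Pi:=q^{-n}\sum_xD_x$ acts in this model by $u(y)\mapsto u(-y)$; we call $u$ \emph{even} if $\Pi u=u$.

For a totally isotropic subspace $U$, the operator $P_U:=|U|^{-1}\sum_{x\in U}D_x$ is an orthogonal projection of rank $q^n/|U|$. For a Lagrangian $\Lambda$ we thus have $P_\Lambda=s_\Lambda s_\Lambda^*$, where $s_\Lambda$ is a unit vector (a \emph{stabilizer state}), unique up to a phase. It is even, since $\Tr(\Pi P_\Lambda)=1$. Moreover,
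\begin{equation}\label{eq:overlap}
|\langle s_\Lambda,s_{\Lambda'}\rangle|^2=\Tr(P_\Lambda P_{\Lambda'})=q^{-n}|\Lambda\cap\Lambda'|,
\end{equation}
which is at most $1/q$ when $\Lambda\ne\Lambda'$. If two points $\ell,\ell'$ are not perpendicular, then $P_\ell D_yP_\ell=0$ for all nonzero $y\in\ell'$. Hence $P_\ell P_{\ell'}P_\ell=P_\ell/q$, and
\begin{equation}\label{eq:uncertainty}
\|P_\ell P_{\ell'}\|_{S^\infty}=q^{-1/2}.
\end{equation}

\subsection{The Weil representation}

Let $V:=\F^6$ be the natural module of $G$, and let $\mK$ be a Weyl system for $V$. Write $G_L$ for the stabilizer of a Lagrangian $L\subset V$. We quote the following from \cite{Ge} (parts $(i)$, $(ii)$) and \cite[Theorem 5.2]{TZ} (part $(iii)$).

\begin{knowntheorem}[Small representations of $\Sp_6(q)$]\label{thm:weil}
The following hold.
\begin{itemize}
\item[$(i)$.] There is a unitary representation $\omega=\omega_\psi$ of $G$ on $\mK$ with $\omega(g)D_x\omega(g)^{-1}=D_{gx}$. For $h\in G_L$, one has $\omega(h)s_L=\chi(\det h|_L)\,s_L$.
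\item[$(ii)$.] Each $\omega_\psi$ is a sum of two irreducible representations, of dimensions $(q^3\pm1)/2$. If $\psi_2(x)=\psi_1(\lambda x)$ for a non-square $\lambda$, then the four constituents of $\omega_{\psi_1}$ and $\omega_{\psi_2}$ are pairwise inequivalent.
\item[$(iii)$.] Every other nontrivial irreducible representation of $G$ has dimension at least
\[
\frac{(q^3-1)(q^3-q)}{2(q+1)}\gg q^5.
\]
\end{itemize}
\end{knowntheorem}

For a Lagrangian $L\subset V$, define
\[
\phi_L(g):=q\,\langle\omega(g)s_L,s_L\rangle.
\]
Since $\omega(g)s_L$ equals $s_{gL}$ up to a phase, \eqref{eq:overlap} gives
\begin{equation}\label{eq:phi}
|\phi_L(g)|^2=|gL\cap L|/q.
\end{equation}
The next lemma is an instance of the classical link between the Weil representation and the Maslov index \cite{LV}.

\begin{lemma}[The sign]\label{lem:sign}
On $E_L$, the function $\phi_L$ does not depend on $\psi$, and it takes the values $1$ and $-1$ equally often and no others. If $a,b,ab\in E_L$ and $L\cap aL\cap abL=0$, then
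\begin{equation}\label{eq:cocycle}
\phi_L(a)\,\phi_L(b)\,\overline{\phi_L(ab)}=1.
\end{equation}
\end{lemma}

\begin{proof}
Put $L_1:=L$, $L_2:=aL$ and $L_3:=abL$. The left-hand side of \eqref{eq:cocycle} equals
\[
q^3\Tr(P_{L_1}P_{L_2}P_{L_3})=q^{-3}\sum_{\substack{x_i\in L_i\\x_1+x_2+x_3=0}}\psi([x_1,x_2]/2).
\]
As $L_1+L_2+L_3=(L_1\cap L_2\cap L_3)^\perp=V$, the sum is over a space of dimension $3$. Let $w_{ij}$ span $L_i\cap L_j$. No two of these vectors are proportional, so this space has the basis
\[
(w_{12},-w_{12},0),\qquad(0,w_{23},-w_{23}),\qquad(-w_{13},0,w_{13}).
\]
Any two of the $w_{ij}$ lie in a common Lagrangian, and are thus perpendicular. So all $q^3$ terms equal $1$, proving \eqref{eq:cocycle}.

By Witt's theorem, $E_L$ is a single double coset of $G_L$. By Theorem~\ref{thm:weil}$(i)$,
\begin{equation}\label{eq:equivariance}
\phi_L(hgh')=\chi(\det h|_L)\,\chi(\det h'|_L)\,\phi_L(g)\qquad(h,h'\in G_L).
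\end{equation}
So on $E_L$, the function $\phi_L$ takes two values $\pm z$ equally often, where $|z|=1$, and changing $\psi$ multiplies it by a constant $\zeta$ of modulus $1$. Triples as in \eqref{eq:cocycle} exist: in a suitable symplectic basis, take $L_1,L_2,L_3$ to be spanned by $\{e_1,e_2,f_3\}$, $\{e_1,f_2,e_3\}$ and $\{f_1,e_2,e_3\}$. Hence \eqref{eq:cocycle} forces $z=\pm1$ and $\zeta=1$.
\end{proof}

We can now define $\Sigma_L:=\{g\in E_L:\phi_L(g)=-1\}$. Exactly $q^3(q^2+q+1)$ Lagrangians meet $L$ in a point, so
\begin{equation}\label{eq:size}
\frac{|\Sigma_L|}{|G|}=\frac{q^3(q^2+q+1)}{2(q+1)(q^2+1)(q^3+1)}=\frac{1+O(1/q)}{2q}.
\end{equation}

\subsection{Operators as a Weyl system}\label{subsec:operators}

From now on, $W:=V\oplus V$ carries the form $[(x,y),(x',y')]:=[y,y']-[x,x']$, so that $n=6$. Let $\mH$ be the space of operators on $\mK$, with $\langle X,Y\rangle:=\Tr(XY^*)$. The maps $X\mapsto D_yXD_x^*$ make $\mH$ a Weyl system for $W$. Two families of Lagrangians of $W$ matter to us.
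\begin{itemize}
\item The graph $\Gamma_g:=\{(x,gx):x\in V\}$ of an element $g\in G$ has $s_{\Gamma_g}=q^{-3/2}\omega(g)$.
\item A \emph{split} Lagrangian $L'\oplus L$, where $L,L'$ are Lagrangians of $V$, has $s_{L'\oplus L}=s_Ls_{L'}^*$.
\end{itemize}
Both $|G|$ and the number of Lagrangians of $W$ are $(1+O(1/q))q^{21}$. So if $A\subset G$ has density $\alpha$, then for any function $h\ge0$ on the Lagrangians of $W$,
\begin{equation}\label{eq:compare}
\E_{g\in A}\,h(\Gamma_g)\ll\alpha^{-1}\,\E_\Gamma\,h(\Gamma).
\end{equation}

\begin{lemma}[Lagrangians of $W$]\label{lem:lagrangians}
Let $\Lambda\neq\Lambda'$ be Lagrangians of $W$.
\begin{itemize}
\item[$(i)$.] If $\Lambda$ is not split, then $\|s_\Lambda\|_{S^3}\le q^{-1/6}$.
\item[$(ii)$.] A random Lagrangian $\Gamma$ meets both $\Lambda$ and $\Lambda'$ nontrivially with probability $O(q^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
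For $(i)$, let $U,U'$ be the projections of $\Lambda$ to the two summands. If $U$ were totally isotropic, then so would be $U'$, and counting dimensions would give $\Lambda=U\oplus U'$. So $U$ contains a nondegenerate plane. Writing $s:=s_\Lambda$, we have $D_ys=sD_x$ for $(x,y)\in\Lambda$, so $s^*s$ commutes with $D_x$ for all $x\in U$. Each eigenspace of $s^*s$ is therefore a sum of Weyl systems for that plane, and has dimension at least $q$. Since $\Tr(s^*s)=1$, we get $\|s\|_{S^\infty}\le q^{-1/2}$, and \eqref{eq:schatten} applies.

For $(ii)$, we use \eqref{eq:prob}. There are $O(q^4)$ points in $\Lambda\cap\Lambda'$, each lying in $\Gamma$ with probability at most $q^{-6}$. If $\Gamma$ contains none of them but meets both Lagrangians, then it contains points $\ell\subset\Lambda$ and $\ell'\subset\Lambda'\cap\ell^\perp$ with $\ell\not\subset\Lambda'$. There are $O(q^5\cdot q^4)$ such pairs, each lying in $\Gamma$ with probability at most $q^{-11}$.
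\end{proof}

\section{The regularity lemma}

We begin with an inverse theorem: a vector whose overlaps with the states $s_\Lambda$ have a large fourth moment must correlate with one of them.

\begin{proposition}[Inverse theorem]\label{prop:inverse}
Let $u\in\mH$ be an even unit vector, and $\theta:=\max_\Lambda|\langle u,s_\Lambda\rangle|^2$. Then
\[
\E_\Lambda|\langle u,s_\Lambda\rangle|^4\ll q^{-11}\,(\theta+1/q)^{1/88}.
\]
\end{proposition}

\begin{remark}
This is related to stabilizer testing and to the inverse theorem for the $U^3$ norm; see \cite{CS} for that connection. We borrow the action of an orthogonal group on tensor powers from Gross, Nezami and Walter \cite{GNW}, and the use of an uncertainty relation from \cite{AD,BDH}. In those works the field is fixed and the dimension grows, whereas we need the opposite regime.
\end{remark}

Write $\widehat u(x):=\langle D_xu,u\rangle$ for $x\in W$, so that $|\widehat u|\le1$ and $\sum_x|\widehat u(x)|^2=q^6$. For a point $\ell$ of $W$, and $k\in\{2,3\}$, define
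\[
b(\ell):=\|P_\ell u\|^2-\frac1q=\frac1q\sum_{x\in\ell\setminus\{0\}}\widehat u(x),
\qquad
M_k:=q^{-5}\sum_\ell b(\ell)^k.
\]
Then $-1/q\le b\le1$, and Cauchy--Schwarz gives $|M_3|\le M_2\le1$. A priori, $M_2$ could come from a great many small values of $b$. The following lemma rules this out.

\begin{lemma}[Second and third moments]\label{lem:moments}
For an even unit vector $u$, one has $M_3\ge M_2^2-O(q^{-1/2})$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Expanding $P_\Lambda$ gives
\begin{equation}\label{eq:radon}
q^6|\langle u,s_\Lambda\rangle|^2=1+q\sum_{\ell\subset\Lambda}b(\ell).
\end{equation}
Let $N(\ell,\ell'):=\one_{\ell\perp\ell'}$. This is a point--hyperplane incidence matrix of $\F^{12}$, of density at most $1/q$. Since $u$ is even, $\sum_x\widehat u(x)=q^6$, so $0\le\sum b\le q^5$. Splitting off the mean of $b$ gives $\langle Nb,b\rangle\le q^5\sum b^2+q^9$. By \eqref{eq:prob},
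\[
\E_\Lambda\Big(\sum_{\ell\subset\Lambda}b(\ell)\Big)^2
=(\pi_1-\pi_2)\sum b^2+\pi_2\langle Nb,b\rangle\le\frac{2M_2}{q}+\frac1{q^2}.
\]
Hence $\E_\Lambda|\langle u,s_\Lambda\rangle|^4\le4q^{-11}(M_2+1/q)$. Writing $\eta:=M_2$, it remains to show that $\eta^{88}\ll\theta+1/q$, and we may assume that $\eta\ge q^{-1/88}$.

Lemma~\ref{lem:moments} then gives $M_3\ge\eta^2/2$. The points with $b(\ell)\le\eta^2/4$ contribute at most $\eta^2/4$ to $M_3$, so
\[
\mB:=\{\ell:b(\ell)>\eta^2/4\}\qquad\text{has}\qquad|\mB|\ge\eta^2q^5/4.
\]
Put $k:=\lceil8/\eta^2\rceil\le q^{1/2}$. No $k$ points of $\mB$ are pairwise non-perpendicular, since \eqref{eq:almost} and \eqref{eq:uncertainty} would give $2<\sum_i\|P_{\ell_i}u\|^2\le2$. By Ramsey's theorem, every sequence of $R:=\binom{k+5}{6}\ll\eta^{-12}$ points of $\mB$ has seven pairwise perpendicular terms (equal points count as perpendicular). So seven independent random points of $\mB$ are pairwise perpendicular with probability at least $R^{-7}\gg\eta^{84}$.

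Seven such points span a space of dimension at most $6$, so one of them lies in the span of the others. By symmetry, with probability $\gg\eta^{84}$ the first six span a totally isotropic space containing the seventh. Fixing the first six, we obtain a Lagrangian $\Lambda$ containing $\gg\eta^{84}|\mB|$ points of $\mB$. Its other points, of which there are at most $2q^5$, have $b\ge-1/q$. Thus \eqref{eq:radon} yields $\theta+2/q\gg\eta^{88}$.
\end{proof}

Next, we show that the correlation of $T$ with $s_\Lambda$ comes from the elements of
\[
E(\Lambda):=\{g\in G:\dim(\Gamma_g\cap\Lambda)=1\}.
\]
Note that $E(L\oplus L)=E_L$ and $q\langle\omega(g),s_{L\oplus L}\rangle=\phi_L(g)$.

\begin{lemma}[Localizing a coefficient]\label{lem:localize}
Let $\Lambda$ be a Lagrangian of $W$, and $f(g):=q\langle\omega(g),s_\Lambda\rangle$. Then $|f|=1$ on $E(\Lambda)$. If $A\subset G$ has density at least $q^{-1-\gamma}$, then
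\[
\E_{g\in A}\,|f(g)|\,\one_{g\notin E(\Lambda)}\ll q^{\gamma-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:overlap}, $|f(g)|^2=|\Gamma_g\cap\Lambda|/q$. If the intersection is trivial, then $|f(g)|=q^{-1/2}$. If it has dimension at least $2$, then $|f(g)|\le q^{-3/2}|\Gamma_g\cap\Lambda|$. By \eqref{eq:compare} and \eqref{eq:meet}, the last quantity has average $O(q^{\gamma-1/2})$ over $A$.
\end{proof}

\begin{theorem}[Regularity lemma for the Weil representation]\label{thm:regularity}
Let $A\subset G$ have density $\alpha\ge q^{-1-\gamma}$. Put $T:=q\,\E_{g\in A}\omega(g)$ and $c_\Lambda:=\langle T,s_\Lambda\rangle$. Then there is a set $\mS$ of at most $q^{1/40}$ split Lagrangians such that $\widetilde T:=\sum_{\Lambda\in\mS}c_\Lambda s_\Lambda$ satisfies
\[
\sum_{\Lambda\in\mS}|c_\Lambda|\le1+O(q^{-1/3})
\qquad\text{and}\qquad
\|T-\widetilde T\|_{S^3}\ll q^{-\gamma}.
\]
\end{theorem}

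\begin{proof}
For an irreducible unitary representation $\rho$ of dimension $d_\rho$, let $F_\rho:=\E_{g\in A}\rho(g)$. Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_\rho d_\rho\|F_\rho\|_{S^2}^2=1/\alpha.
\end{equation}
With Theorem~\ref{thm:weil}$(ii)$, this gives $\|T\|_{S^2}^2\le3q^\gamma$.

Let $\tau:=q^{-1/100}$, and let $\mS_0$ consist of all Lagrangians, split or not, with $|c_\Lambda|\ge\tau$. If $\mS_0$ has at least $k$ elements, where $k\le q^{1/2}$, then \eqref{eq:almost} and \eqref{eq:overlap} give $k\tau^2\le2\|T\|_{S^2}^2\le6q^\gamma$. It follows that $|\mS_0|\le q^{1/40}$.

We first bound the total mass. Lemma~\ref{lem:localize} gives
\[
|c_\Lambda|\le\frac{|A\cap E(\Lambda)|}{|A|}+O(q^{\gamma-1/2}).
\]
By \eqref{eq:compare} and Lemma~\ref{lem:lagrangians}$(ii)$, any two of the sets $A\cap E(\Lambda)$ share $O(q^{\gamma-1}|A|)$ elements. Therefore
\begin{equation}\label{eq:mass}
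\sum_{\Lambda\in\mS_0}|c_\Lambda|\le1+O\big(|\mS_0|^2q^{\gamma-1}+|\mS_0|q^{\gamma-1/2}\big)=1+O(q^{-1/3}).
\end{equation}

We now bound the remainder $T':=T-\sum_{\Lambda\in\mS_0}c_\Lambda s_\Lambda$. It is even, being a combination of stabilizer states. By \eqref{eq:overlap} and \eqref{eq:mass}, we have $|\langle T',s_\Lambda\rangle|\ll q^{-1/2}$ for $\Lambda\in\mS_0$, and $|\langle T',s_\Lambda\rangle|\le2\tau$ for every $\Lambda$. In particular, $r:=\|T'\|_{S^2}$ satisfies
\[
r^2=\langle T,T'\rangle+O(q^{-1/2}).
\]
We claim that $r\ll q^{-\gamma}$, and may assume that $r\ge\tau^{1/2}$. Then Proposition~\ref{prop:inverse} applies to $T'/r$ with $\theta\le4\tau$. By H\"older's inequality and \eqref{eq:compare},
\[
|\langle T,T'\rangle|
\le q^{5/2}\Big(\E_{g\in A}|\langle s_{\Gamma_g},T'\rangle|^4\Big)^{1/4}
\ll q^{5/2}\,r\,\big(q^{1+\gamma}\,q^{-11}\,\tau^{1/88}\big)^{1/4}
=r\,q^{\gamma/4-1/35200}.
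\]
Since $\gamma/4-1/35200<-\gamma$, the claim follows.

Finally, let $\mS$ be the set of split members of $\mS_0$. The other members need not contribute a small error in $S^2$, but they do in $S^3$. Indeed, Lemma~\ref{lem:lagrangians}$(i)$ and \eqref{eq:mass} give
\[
\|T-\widetilde T\|_{S^3}\le r+q^{-1/6}\sum_{\Lambda\in\mS_0\setminus\mS}|c_\Lambda|\ll q^{-\gamma}.\qedhere
\]
\end{proof}

\section{The counting lemma}

\begin{lemma}[Counting products]\label{lem:counting}
Let $A\subset G$ have density $\alpha\ge q^{-1-\gamma}$, and let $\widetilde T_1,\widetilde T_2$ be given by Theorem~\ref{thm:regularity} for $\omega_{\psi_1},\omega_{\psi_2}$. Then
\[
t(A)=1+\frac12\sum_{j=1}^2\Tr\big(\widetilde T_j^{\,2}\,\widetilde T_j^{\,*}\big)+O(q^{-\gamma}).
\]
\end{lemma}

\begin{proof}
Averaging the identity $|G|\one_{ab=c}=\sum_\rho d_\rho\Tr\rho(abc^{-1})$ over $a,b,c\in A$ gives
\[
t(A)=\sum_\rho d_\rho\Tr(F_\rho^2F_\rho^*).
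\]
The trivial representation contributes $1$. For the representations in Theorem~\ref{thm:weil}$(iii)$, \eqref{eq:parseval} gives $\|F_\rho\|_{S^\infty}\ll(\alpha q^5)^{-1/2}$. By \eqref{eq:schatten} and \eqref{eq:parseval}, their total contribution is $O(\alpha^{-3/2}q^{-5/2})=O(q^{-1/2})$.

Let $T_j:=q\,\E_{g\in A}\omega_{\psi_j}(g)$. By Theorem~\ref{thm:regularity}, both $T_j$ and $\widetilde T_j$ are bounded in $S^3$. The two constituents of $\omega_{\psi_j}$ have dimensions $(q^3\pm1)/2$, so together they contribute $\frac12\Tr(T_j^2T_j^*)+O(q^{-3})$. By \eqref{eq:schatten}, replacing each of the three factors by its approximation costs $O(q^{-\gamma})$.
\end{proof}

The structure theorem now follows, without any transference.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\delta:=t(A)+q^{-\gamma}$. We may assume that $\delta$ is smaller than a suitable absolute constant. By Lemma~\ref{lem:counting}, one of the two matrices $\widetilde T=\sum_{\Lambda\in\mS}c_\Lambda s_\Lambda$ has
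\begin{equation}\label{eq:negative}
\operatorname{Re}\Tr(\widetilde T^{\,2}\,\widetilde T^{\,*})\le-1+O(\delta).
\end{equation}
Let $c$ be its coefficient of largest modulus, belonging to $\Lambda=L'\oplus L$. By \eqref{eq:schatten}, \eqref{eq:overlap} and the mass bound in Theorem~\ref{thm:regularity},
\[
1-O(\delta)\le\|\widetilde T\|_{S^2}^2\le\sum_{\Lambda\in\mS}|c_\Lambda|^2+O(q^{-1/2})\le|c|+O(\delta).
\]
So the other coefficients have total mass $O(\delta)$, and $\|\widetilde T-c\,s_Ls_{L'}^*\|_{S^3}\ll\delta$. Consequently,
\[
\Tr(\widetilde T^{\,2}\,\widetilde T^{\,*})=|c|^2c\,\langle s_L,s_{L'}\rangle+O(\delta).
\]
If $L\ne L'$, this is $O(\delta)$ by \eqref{eq:overlap}, contradicting \eqref{eq:negative}. Thus $L=L'$ and $\operatorname{Re}c\le-1+O(\delta)$. But then $c=\E_{g\in A}\phi_L(g)$, so Lemmas~\ref{lem:sign} and~\ref{lem:localize} give
\[
\operatorname{Re}c\ge-\frac{|A\cap\Sigma_L|}{|A|}-O(q^{\gamma-1/2}).
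\]
Hence $|A\cap\Sigma_L|\ge(1-O(\delta))|A|$.
\end{proof}

\section{The transference step}

It remains to see how much of $\Sigma_L$ a product-free set can occupy. The sparse Cayley graph of $\Sigma_L$ is an edge-disjoint union of dense graphs, one for each point $\ell$ of $V$, on the vertex sets
\[
X_\ell:=\{x\in G:\ell\subset xL\}.
\]
We first check that these dense graphs are quasirandom.

\begin{lemma}[Local quasirandomness]\label{lem:quasirandom}
Let $\nu(x,y):=\one_{\Sigma_L}(x^{-1}y)$. For any $f,g:X_\ell\to[0,1]$,
\[
\big|\E_{x,y\in X_\ell}\big(\nu(x,y)-\tfrac12\big)f(x)g(y)\big|\ll q^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $u_x:=\omega(x)s_L$ and $\Phi(x,y):=\phi_L(x^{-1}y)=q\langle u_y,u_x\rangle$. If $xL\cap yL=\ell$, then $\nu=(1-\Phi)/2$. Otherwise $\nu=0$ and $|\Phi|\ge q^{1/2}$. For random $x,y\in X_\ell$, the spaces $xL/\ell$ and $yL/\ell$ are independent uniform Lagrangians of $\ell^\perp/\ell$, so \eqref{eq:phi} and \eqref{eq:meet} give $\E|\Phi|^2\le2$. Therefore
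\[
\E\,|\nu-(1-\Phi)/2|\le q^{-1/2}\,\E|\Phi|^2\le2q^{-1/2}.
\]
It remains to bound the contribution of $\Phi$. By \eqref{eq:prob} in $\ell^\perp/\ell$, and the identity $\sum_{v\in\ell^\perp}D_v=q^3\,\Pi P_\ell$,
\[
\E_xu_xu_x^*=\E_xP_{xL}
=\frac{q^{-3}}{q^2+1}\Big(q^2\sum_{v\in\ell}D_v+\sum_{v\in\ell^\perp}D_v\Big)
=\frac{(I+\Pi)P_\ell}{q^2+1}.
\]
This operator has norm at most $2q^{-2}$. By Cauchy--Schwarz, $\|\E_xf(x)u_x\|^2\le2q^{-2}$, and likewise for $g$. Hence $|\E\,\Phi(x,y)f(x)g(y)|\le2/q$.
\end{proof}

We now run a directed version of Mantel's argument relative to $\nu$, in the spirit of \cite{SSV,BLS}.

\begin{proposition}[Product-free subsets of $\Sigma_L$]\label{prop:mantel}
A product-free set $A\subset\Sigma_L$ has density at most $(1+O(q^{-1/2}))/(4q)$ in $G$.
\end{proposition}

\begin{proof}
Fix $\ell$, and let all variables range over $X_\ell$. Put $a(x,y):=\one_A(x^{-1}y)$, so that $0\le a\le\nu$ and $a(x,y)a(y,z)a(x,z)=0$. Write
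\[
d^+(x):=\E_ya(x,y),\qquad d^-(y):=\E_xa(x,y),\qquad e:=\E\,a.
\]
Expanding $a(x,y)\,(\nu-a)(x,z)\,(\nu-a)(y,z)\ge0$ gives
\[
a(x,y)a(x,z)\nu(y,z)+a(x,y)\nu(x,z)a(y,z)\le a(x,y)\nu(x,z)\nu(y,z).
\]
We average, and replace the factors $\nu$ by $1/2$ one at a time. Each replacement costs $O(q^{-1/2})$, by Lemma~\ref{lem:quasirandom} with the third variable fixed. This yields
\[
\E(d^+)^2+\E\,d^+d^-\le e/2+O(q^{-1/2}).
\]
Starting instead from $a(y,z)\,(\nu-a)(x,y)\,(\nu-a)(x,z)\ge0$, we get the same bound for $\E(d^-)^2+\E\,d^+d^-$. Adding the two,
\[
4e^2\le\E(d^++d^-)^2\le e+O(q^{-1/2}),
\]
so $e\le1/4+O(q^{-1/2})$.

Each of the $|G||A|$ pairs $(x,y)\in G^2$ with $x^{-1}y\in A$ lies in $X_\ell^2$ for exactly one point, namely $\ell=xL\cap yL$. Since $|X_\ell|=|G|/(q^3+1)$, summing over $\ell$ gives
\[
\frac{|A|}{|G|}\le\frac{q^6-1}{(q-1)(q^3+1)^2}\Big(\frac14+O(q^{-1/2})\Big)=\frac{1+O(q^{-1/2})}{4q}.\qedhere
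\]
\end{proof}

\section{Applications}

\subsection{The largest product-free sets}

For $g\in E_L$, consider the two points $\ell(g):=L\cap gL$ and $\ell'(g):=g^{-1}\ell(g)$ of $L$. The subgroup $\{h\in G_L:\det h|_L=1\}$ is transitive on the points of $L$, and by \eqref{eq:equivariance} it preserves $\Sigma_L$ when acting on either side. So for a random $g\in\Sigma_L$, the points $\ell(g)$ and $\ell'(g)$ are independent and uniform.

Suppose that $a,b,ab\in\Sigma_L$. Then \eqref{eq:cocycle} fails, so $L$, $aL$ and $abL$ share a point. This point equals $\ell(a)$, $a\ell(b)$ and $\ell(ab)$, whence
\begin{equation}\label{eq:degenerate}
\ell(a)=\ell(ab),\qquad\ell'(a)=\ell(b),\qquad\ell'(b)=\ell'(ab).
\end{equation}
We destroy these products with a bipartition, as in the constructions of triangle-free pseudorandom graphs by Alon \cite{Al} and Conlon \cite{Co}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
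Colour the $q^2+q+1$ points of $L$ with two colours, as evenly as possible, and let
\[
A_0:=\{g\in\Sigma_L:\ell(g)\text{ and }\ell'(g)\text{ have different colours}\}.
\]
If $a,b,ab\in A_0$, then by \eqref{eq:degenerate} the points $\ell(a),\ell(b),\ell'(b)$ have pairwise different colours, which is impossible. So $A_0$ is product-free, and by \eqref{eq:size} it has density $(1+O(1/q))/(4q)$.

Conversely, let $A$ be a largest product-free set. Its density is at least that of $A_0$, and thus at least $q^{-1-\gamma}$. Theorem~\ref{thm:structure} gives a Lagrangian $L$ with $|A|\le(1+O(q^{-\gamma}))|A\cap\Sigma_L|$, and we apply Proposition~\ref{prop:mantel} to $A\cap\Sigma_L$.
\end{proof}

\subsection{The simple quotient, and sets with few products}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Product-free subsets of $\PSp_6(q)$ correspond to product-free sets $A\subset G$ with $A=-A$, of the same density. By \eqref{eq:equivariance}, $\phi_L(-g)=\chi(-1)\phi_L(g)$.

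If $q\equiv1\pmod4$, then $A_0=-A_0$, and the claim follows from Theorem~\ref{thm:main}. If $q\equiv3\pmod4$, then at most half of any set with $A=-A$ lies in any $\Sigma_L$. For large $q$, Theorem~\ref{thm:structure} shows that such a set cannot be product-free unless its density is below $q^{-1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
By \eqref{eq:size}, a set of density at least $(1+\eps)/(2q)$ has $|A\setminus\Sigma_L|\ge(\eps/2-O(1/q))|A|$ for every $L$. If $C$ is large enough, Theorem~\ref{thm:structure} then gives $t(A)\gg\eps$.

By \eqref{eq:degenerate}, the set $\Sigma_L$ contains at most $|\Sigma_L|^2/(q^2+q+1)$ solutions of $ab=c$. Thus $t(\Sigma_L)\le q^{-2}|G|/|\Sigma_L|\ll1/q$.
\end{proof}

\appendix

\section{Moments and orthogonal groups}\label{sec:appendix}

Here we prove Lemma~\ref{lem:moments}, working in the model \eqref{eq:model} with $n=6$. The idea is that $M_k$ measures how much of $u^{\otimes k}$ is invariant under rotations, and that partial invariance passes from two copies of $u$ to three.

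\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For $k\in\{2,3\}$, let $\Or_k$ be the orthogonal group of the dot product on $\F^k$. It acts unitarily, by linear substitutions, on the functions of $(y_1,\dots,y_k)\in(\F^6)^k$, that is, on $\mH^{\otimes k}$. Let $R_k$ be the average of the reflections in this action, and put $u_k:=u^{\otimes k}$.

\smallskip
\emph{Step 1: moments as averages over reflections.} Let $a\in\F^k$ have $a\cdot a\ne0$. By \eqref{eq:model}, the operator $q^{-6}\sum_{x\in W}D_{a_1x}\otimes\dots\otimes D_{a_kx}$ sends a function $U$ to
\[
q^{-6}\sum_{z,\xi\in\F^6}\psi\Big(\xi\cdot\Big(\sum_ia_iy_i+\frac{a\cdot a}{2}\,z\Big)\Big)\,U(y_1+a_1z,\dots,y_k+a_kz).
\]
The sum over $\xi$ forces $z=-2\sum_ia_iy_i/(a\cdot a)$, so this operator is the reflection $r_a$ along $a$. Thus
\[
\langle r_au_k,u_k\rangle=\kappa(a),\qquad\text{where}\quad\kappa(a):=q^{-6}\sum_{x\in W}\prod_{i=1}^k\widehat u(a_ix).
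\]
The sets $\{a:a\cdot a\ne0\}$ and $(\F^\times)^k$ each contain all but a fraction $O(1/q)$ of $\F^k$. We have $|\kappa|\le1$ on the first by the last display, and on the second by Cauchy--Schwarz. So the averages of $\kappa$ over the two sets differ by $O(1/q)$. The average over $(\F^\times)^k$ is
\[
q^{-6}+q^{-6}(q-1)\sum_\ell\Big(\frac{q\,b(\ell)}{q-1}\Big)^k=M_k+O(1/q).
\]
Therefore
\begin{equation}\label{eq:reflections}
M_k=\langle R_ku_k,u_k\rangle+O(1/q).
\end{equation}

\smallskip
\emph{Step 2: two copies.} The reflections of $\F^2$ form the coset $\Or_2\setminus\SO_2$. One of them swaps the coordinates, and so fixes $u_2$. Hence $v:=R_2u_2$ is the projection of $u_2$ onto the $\SO_2$-invariant vectors, and $M_2=\|v\|^2+O(1/q)$.

\smallskip
\emph{Step 3: from two copies to three.} Let $Q$ be the projection onto the $\SO_3$-invariant vectors in $\mH^{\otimes3}$. For $j\in\{2,3\}$, let $Q_j$ be the projection onto the vectors invariant under the stabilizer in $\SO_3$ of the basis vector $e_j$. Then $Q_3u_3=v(y_1,y_2)u(y_3)$ and $Q_2u_3=v(y_1,y_3)u(y_2)$, so by Cauchy--Schwarz,
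\begin{equation}\label{eq:positivity}
\langle Q_3u_3,Q_2u_3\rangle=\sum_{y_1}\Big|\sum_{y_2}v(y_1,y_2)\overline{u(y_2)}\Big|^2\ge|\langle v,u_2\rangle|^2=\|v\|^4.
\end{equation}

We claim that $\|Q_2Q_3-Q\|_{S^\infty}\ll q^{-1/2}$. It suffices to check this in the regular representation of $\SO_3$. The map $g\mapsto(ge_2,ge_3)$ is a bijection from $\SO_3$ to the ordered pairs of orthogonal vectors on the sphere $Y:=\{y\in\F^3:y\cdot y=1\}$. The norm in question is therefore that of the normalized adjacency operator of the orthogonality graph on $Y$, restricted to functions of mean zero. This graph is regular, of degree $|\SO_2|\ge q-1$.

Let $B$ be its adjacency matrix, and let $f$ have mean zero on $Y$. Define a function $f_0$ on the points of $\F^3$ by giving it the value $f(y)+f(-y)$ on the point spanned by $y\in Y$, and $0$ elsewhere. It has mean zero and $\|f_0\|^2\le2\|f\|^2$. Each point contains at most two elements of $Y$, so the bound for the point--hyperplane incidence matrix of $\F^3$ gives
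\[
\|Bf\|^2\le2q\|f_0\|^2\le4q\|f\|^2.
\]
This proves the claim. Together with \eqref{eq:positivity} and Step 2, it yields
\begin{equation}\label{eq:invariant}
\|Qu_3\|^2\ge M_2^2-O(q^{-1/2}).
\end{equation}

\smallskip
\emph{Step 4: three copies.} The map $r\mapsto-r$ is a bijection from the reflections of $\F^3$ to the involutions of $\SO_3$. Since $u$ is even, $-I$ fixes $u_3$. So $R_3u_3=Zu_3$, where $Z$ is the average of these involutions.

The group $\SO_3\cong\mathrm{PGL}_2(q)$ has $q^2$ involutions. They form two conjugacy classes of sizes $q(q\pm1)/2$, exactly one of which lies in $\mathrm{PSL}_2(q)$. Being central, $Z$ acts on each irreducible representation $\rho$ by a scalar $z_\rho$. For the nontrivial linear character, $|z_\rho|=1/q$. All other nontrivial $\rho$ have $d_\rho\ge q-1$, and Parseval's identity gives $d_\rho^2|z_\rho|^2\le|\SO_3|/q^2<q$. Hence $\|Z-Q\|_{S^\infty}\ll q^{-1/2}$. By \eqref{eq:reflections} and \eqref{eq:invariant},
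\[
M_3=\|Qu_3\|^2+O(q^{-1/2})\ge M_2^2-O(q^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
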